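\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{fed}{Definition}[section]
\newtheorem{teo}[fed]{Theorem}
\newtheorem{lem}[fed]{Lemma}
\newtheorem{cor}[fed]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[fed]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fii}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\z}{\zeta}
\newcommand{\ol}{\overline}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pint}[1]{\langle #1\rangle}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Preal}{Re}

\begin{document}

\title[Kaczmarz frames and boundary representations]{Short proofs of two theorems on Kaczmarz frames and boundary representations of model subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


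\begin{abstract}
Antezana and Garc\'ia proved two theorems relating $L^2$ spaces on the circle to the model subspaces $\hil(\fii)=H^2\ominus\fii H^2$. The first identifies the Kaczmarz frame of a singular measure with the boundary values of the projected monomials $P_\fii(z^n)$. The second says that the measures which reproduce the kernel of $\hil(\fii)$ are exactly those for which $\hil(\fii)$ embeds isometrically in $L^2(\mu)$, and that radial dilations then converge in $L^2(\mu)$. We give short proofs of both. The first follows by comparing the coefficients of two power series. The second follows from a computation with the backward shift and the fact that $\fii\notin\hil(\fii)$. We use neither the theorems of Poltoratski and Aleksandrov on non-tangential limits nor Aleksandrov's description of the isometric embeddings.

\medskip
\noindent\textbf{Keywords:} Model subspaces; Kaczmarz algorithm; Parseval frames; isometric embeddings.

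\noindent\textbf{Mathematics Subject Classification:} 42A16, 30H10.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A sequence $\{f_n\}_{n\ge0}$ in a Hilbert space $\hil$ is a \textbf{frame} if $\sum_n|\pint{f,f_n}|^2$ is comparable to $\|f\|^2$ uniformly in $f\in\hil$, and a \textbf{Parseval frame} if the two quantities are always equal. Frames of exponentials go back to Duffin and Schaeffer \cite{DS}. For singular measures their existence is a delicate matter. Some Cantor measures have orthonormal bases of exponentials \cite{JP}, while other singular measures have no frame of exponentials at all \cite{HLL}.

\medskip

The Kaczmarz algorithm provides Fourier expansions for every singular measure. To a complete sequence of unit vectors $\{e_n\}_{n\ge0}$ it attaches the vectors
\begin{equation}\label{eq:rec}
g_0=e_0,\qquad g_n=e_n-\sum_{j=0}^{n-1}\pint{e_n,e_j}\,g_j .
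\end{equation}
The sequence $\{e_n\}$ is \textbf{effective} if $f=\sum_n\pint{f,g_n}e_n$ for all $f\in\hil$, which is equivalent to $\{g_n\}$ being a Parseval frame. Kwapie\'n and Mycielski \cite{KM} showed that the monomials $\{\z^n\}_{n\ge0}$ are effective in $L^2(\mu)$ whenever $\mu$ is a singular probability measure on the unit circle (see also \cite{HS,HW}).

\medskip

Antezana and Garc\'ia \cite{AG} studied these expansions through model subspaces and obtained two main theorems (Theorems 3.1 and 3.8 of the arXiv version). Our aim is to give simpler proofs of both, in their full generality.

\medskip

The first, Theorem \ref{teo:frame} below, identifies $g_n$ with the boundary function of the projection $P_\fii(z^n)$ of $z^n$ onto a suitable model subspace. The proof in \cite{AG} inverts a Toeplitz matrix, identifies the resulting symbol with $\fii$, and then computes both sides in coordinates. There is also a quick derivation from deeper results. Berner, Herr and Jorgensen \cite{BHJ} observe that a formula of Herr and Weber \cite{HW} and the unitarity of Clark's operator \cite{Clark} show that this operator maps $g_n$ to $P_\fii(z^n)$, and Poltoratski's theorem \cite{Pol} then gives the boundary values. We read the result off the identity
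$$
P_\fii(z^n)=\fii\,g_n+(1-\fii)\,z^n ,
$$
which comes from one comparison of coefficients. Here the gain is economy, not a new ingredient: the identity is implicit in the computation of \cite{AG}, and the generating function of the $g_n$, which we rederive, appears in \cite{HJW} and rests on \cite{KM,HW}.

\medskip

The second, Theorem \ref{teo:iso} below, determines the measures with respect to which the kernel of a model subspace reproduces itself, a problem posed for general kernels by Herr, Jorgensen and Weber \cite{HJW}. They are the isometric embedding measures of Aleksandrov \cite{Al3}. This is the harder theorem of \cite{AG}. Its proof there passes from $L^2$ boundary values to non-tangential ones, and depends on three results of Aleksandrov: the existence of non-tangential limits for embedded model subspaces \cite{Al2}, a boundary theorem for measures whose Cauchy transform has an inner divisor, and the characterization of the isometric embeddings \cite{Al3}. Part of that characterization was reproved in \cite{BFGHR}, using de Branges--Rovnyak spaces and Frostman shifts.

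We need none of these results. Everything follows once an isometry $J$ from the model subspace into $L^2(\mu)$ is known to satisfy
$$
Jf=f(0)+\z\,JS^*f ,
$$
where $S^*$ is the backward shift. The use of such a relation to sum Taylor series is due to Poltoratski \cite{Pol}, and it is combined with Abel summation in \cite{AG} (see also \cite{HJW}). The step that we believe to be new is that the relation holds automatically for the isometry defined by the kernels: if it failed, $\fii$ would belong to its own model subspace.

\medskip

Section 2 fixes the notation and collects the classical facts that we use. Section 3 contains the two theorems and their proofs.

\section{Preliminaries on model subspaces}

Our general references are \cite{CMR} and \cite{Rudin}. We write $\D$ for the unit disc, $\T$ for the unit circle, $m$ for normalized Lebesgue measure, and $z$ and $\z$ for the coordinate functions on $\D$ and $\T$. Measures are finite positive Borel measures on $\T$ unless stated otherwise. Inner products are linear in the first variable.

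\medskip

Let $H^2$ be the \textbf{Hardy space} of the disc, and let $\fii$ be an \textbf{inner function}, that is, a bounded holomorphic function on $\D$ whose boundary values have modulus one $m$-almost everywhere. The \textbf{model subspace} of $\fii$ is $\hil(\fii)=H^2\ominus\fii H^2$, and $P_\fii$ is the orthogonal projection onto it. Its reproducing kernels
\begin{equation}\label{eq:kernel}
k^\fii_\la(z)=\frac{1-\ol{\fii(\la)}\,\fii(z)}{1-\ol\la z},\qquad \la\in\D,
\end{equation}
span a dense subspace. Since $\fii$ is a nonzero element of $\fii H^2$, we have $\fii\notin\hil(\fii)$.

The \textbf{backward shift} $S^*f=(f-f(0))/z$ is the adjoint of multiplication by $z$ on $H^2$, and $\|S^{*n}f\|\to0$ for every $f\in H^2$. It leaves $\hil(\fii)$ invariant. Moreover $S^*\fii\in\hil(\fii)$, because $\pint{S^*\fii,\fii g}=\pint{1,zg}=0$ for all $g\in H^2$.

\medskip

Let $A$ be the disc algebra and put $\cA(\fii)=A\cap\hil(\fii)$. This space is also invariant under $S^*$. The next theorem is needed even to state Theorem \ref{teo:iso}, and it is taken as known in \cite{AG}.

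\begin{teo}[Aleksandrov \cite{Al1}]\label{teo:density}
For every inner function $\fii$, the space $\cA(\fii)$ is dense in $\hil(\fii)$.
\end{teo}

We recall the classical duality argument (see \cite[Chapter 8]{CMR}) only to show that it does not depend on the results we claim to avoid. It plays no further role.

\begin{proof}
Identify $A^*$ with the space of Cauchy transforms $F(z)=\int_\T(1-z\ol\z)^{-1}d\nu(\z)$ of complex measures, $F$ acting by $g\mapsto\int g\,d\ol\nu$. For $F\in H^2$ this pairing is the inner product. Evaluations at points of $\D$ are weak$^*$ continuous, and $\|F\|_{H^{1/2}}\le C\|F\|_{A^*}$ by Smirnov's theorem. Let $E=A^*\cap\fii H^{1/2}$. If a sequence $\fii u_n\in E$ converges weak$^*$ to $F$, then $\{u_n\}$ is bounded in $H^{1/2}$, and a normal families argument gives $F\in E$. As $A$ is separable, $E$ is weak$^*$ closed by the Krein--\v Smulian theorem. Since $E\supset\fii H^2$, the preannihilator of $E$ lies in $\cA(\fii)$. Hence any $f\in\hil(\fii)$ orthogonal to $\cA(\fii)$ belongs to $E$. Then $f/\fii\in H^{1/2}$ has boundary values in $L^2(m)$, so $f\in\fii H^2$ and $f=0$.
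\end{proof}

\subsection{Clark measures}

Let $\mu$ be a singular probability measure, and set
\begin{equation}\label{eq:phi}
K(z)=\int_\T\frac{d\mu(\z)}{1-z\ol\z}=\sum_{n\ge0}\widehat\mu(n)z^n,
\qquad \fii=1-\frac1K .
\end{equation}
Equivalently $\fii=(\psi-1)/(\psi+1)$, where $\psi=2K-1$ is the Herglotz transform of $\mu$, so this is the function used in \cite{AG}. The real part of $\psi$ is the Poisson integral $P[\mu]$. Therefore $\Preal K>1/2$, and
$$
1-|\fii|^2=\frac{P[\mu]}{|K|^2},\qquad |1-\fii|=\frac1{|K|}\le\frac2{P[\mu]} .
$$
The Poisson integral of a singular measure has non-tangential limit $0$ at $m$-almost every point and $+\infty$ at $\mu$-almost every point. (See \cite[Theorems 7.14, 7.15 and 11.22]{Rudin}. For the second limit, note that in a Stolz angle at $\z$ one has $P[\mu](w)\ge c\,\mu(I)/m(I)$, where $I$ is the arc of length $1-|w|$ centered at $\z$.) So $\fii$ is inner, $\fii(0)=0$, and
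\begin{equation}\label{eq:one}
\lim_{\angle w\to\z}\fii(w)=1\qquad\text{for $\mu$-almost every $\z\in\T$.}
\end{equation}
For $\alpha\in\T$, the \textbf{Clark measure} $\mu_\alpha$ of $\fii$ is the singular probability measure that corresponds to $\ol\alpha\fii$ under \eqref{eq:phi}. In particular $\mu_1=\mu$.

\section{Main results}

\subsection{The Parseval frame of the monomials}

Let $\mu$ be a singular probability measure, let $\fii$ be given by \eqref{eq:phi}, and let $\{g_n\}$ be the frame obtained from \eqref{eq:rec} with $e_n=\z^n$ in $L^2(\mu)$. The recursion defines each $g_n$ as a polynomial, so we may also evaluate it in $\D$.

\begin{teo}\label{teo:frame}
For every $n\ge0$,
\begin{equation}\label{eq:identity}
P_\fii(z^n)=\fii\,g_n+(1-\fii)\,z^n\qquad\text{on }\D .
\end{equation}
Consequently, $\displaystyle g_n(\z)=\lim_{\angle w\to\z}P_\fii(z^n)(w)$ for $\mu$-almost every $\z\in\T$.
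\end{teo}

\begin{proof}
Fix $w\in\D$. Since $\pint{\z^n,\z^j}_{L^2(\mu)}=\ol{\widehat\mu(n-j)}$, the recursion \eqref{eq:rec} says that $\sum_{j=0}^n\widehat\mu(n-j)\,\ol{g_j(w)}=\ol w^{\,n}$. In terms of formal power series, this is $K(z)\sum_n\ol{g_n(w)}z^n=(1-\ol wz)^{-1}$, that is,
$$
\sum_{n\ge0}\ol{g_n(w)}\,z^n=\frac{1-\fii(z)}{1-\ol wz}.
$$
The $n$-th Taylor coefficient of $k^\fii_w$ is $\pint{k^\fii_w,P_\fii(z^n)}=\ol{P_\fii(z^n)(w)}$. Comparing coefficients in
$$
k^\fii_w(z)=\ol{\fii(w)}\;\frac{1-\fii(z)}{1-\ol wz}+\big(1-\ol{\fii(w)}\big)\,\frac1{1-\ol wz}
$$
gives \eqref{eq:identity}. The last assertion follows from \eqref{eq:one}.
\end{proof}

The functions $\ol\alpha\fii$ all have the same model subspace, so the theorem covers the other Clark measures as well.

\begin{cor}
Let $\alpha\in\T$, and let $\{g_n^{(\alpha)}\}$ be the frame of the monomials in $L^2(\mu_\alpha)$. Then $P_\fii(z^n)$ has non-tangential limit $g_n^{(\alpha)}$ at $\mu_\alpha$-almost every point.
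\end{cor}

\subsection{Measures that reproduce the kernel of a model subspace}

From now on $\fii$ is an arbitrary inner function, $\mu$ need not be singular, and we abbreviate $k_\la=k^\fii_\la$. For $f$ holomorphic on $\D$ and $0<r<1$, put $f_r(\z)=f(r\z)$. If $f_r$ converges in $L^2(\mu)$ as $r\to1^-$, we call the limit the \textbf{extension} of $f$ and denote it by $f^*$.

\begin{fed}[\cite{HJW}]
A measure $\mu$ belongs to $M(k^\fii)$ if every $k_\la$ has an extension in $L^2(\mu)$ and
$$
k_\la(w)=\int_\T k_\la^*\,\ol{k_w^*}\,d\mu\qquad\text{for all }\la,w\in\D .
$$
\end{fed}

\begin{fed}[\cite{Al3}]
A measure $\mu$ belongs to $\Iso(\fii)$ if $\int_\T|f|^2\,d\mu=\|f\|^2_{H^2}$ for all $f\in\cA(\fii)$.
\end{fed}

If $\mu\in\Iso(\fii)$, then by Theorem \ref{teo:density} the restriction map $f\mapsto f|_\T$ extends uniquely from $\cA(\fii)$ to an isometry $\Phi:\hil(\fii)\to L^2(\mu)$.

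\begin{teo}\label{teo:iso}
For every inner function $\fii$ we have $M(k^\fii)=\Iso(\fii)$. Moreover, if $\mu$ belongs to this set, then
$$
\lim_{r\to1^-}\|\Phi(f)-f_r\|_{L^2(\mu)}=0\qquad\text{for all }f\in\hil(\fii).
$$
\end{teo}

Each of the two conditions on $\mu$ provides an isometry from $\hil(\fii)$ into $L^2(\mu)$, prescribed on the kernels in one case and on $\cA(\fii)$ in the other. We show that in both cases the isometry is the map $f\mapsto f^*$.

\subsubsection{Proof of Theorem \ref{teo:iso}}

The following lemma recognizes that map. It is the summation argument of \cite{Pol} and \cite{AG}, stated for an abstract isometry.

\begin{lem}\label{lem:abel}
Let $J:\hil(\fii)\to L^2(\mu)$ be a linear isometry such that
\begin{equation}\label{eq:shift}
Jf=f(0)+\z\,JS^*f\qquad\text{for all }f\in\hil(\fii).
\end{equation}
Then every $f\in\hil(\fii)$ has an extension, and $f^*=Jf$.
\end{lem}

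\begin{proof}
Let $s_n$ be the Taylor polynomial of $f$ of order $n$, restricted to $\T$. Iterating \eqref{eq:shift} gives $Jf-s_n=\z^{n+1}JS^{*(n+1)}f$. Since $f_r=(1-r)\sum_n r^ns_n$ uniformly on $\T$,
$$
\|Jf-f_r\|_{L^2(\mu)}\le(1-r)\sum_{n\ge0}r^n\,\|S^{*(n+1)}f\|_{H^2}.
$$
The right side is the Abel mean of a null sequence, so it tends to $0$ as $r\to1^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:iso}]
Let $\mu\in\Iso(\fii)$. For $J=\Phi$ and $f\in\cA(\fii)$, relation \eqref{eq:shift} is the identity $f=f(0)+zS^*f$ restricted to $\T$. By density it holds on all of $\hil(\fii)$, and Lemma \ref{lem:abel} gives the asserted convergence. In particular $k_\la^*=\Phi(k_\la)$, so $\pint{k_\la^*,k_w^*}=\pint{k_\la,k_w}=k_\la(w)$. Thus $\mu\in M(k^\fii)$.

\medskip

Now let $\mu\in M(k^\fii)$. The families $\{k_\la\}$ and $\{k_\la^*\}$ have the same inner products, so there is a linear isometry $J:\hil(\fii)\to L^2(\mu)$ with $Jk_\la=k_\la^*$. We claim that the bounded operator
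$$
D:\hil(\fii)\to L^2(\mu),\qquad Df=Jf-f(0)-\z\,JS^*f,
$$
is zero. By \eqref{eq:kernel},
$$
(1-\ol\la z)\,k_\la=1-\ol{\fii(\la)}\,\fii .
$$
Choosing one $\la$ with $\fii(\la)\ne0$, we see that $\fii$ has an extension $\fii^*$. For any $\la\in\D$ we can therefore take extensions in this identity, evaluate it at $0$, or apply $S^*$ to it. We obtain, respectively,
\begin{align}
(1-\ol\la\z)\,Jk_\la&=1-\ol{\fii(\la)}\,\fii^*,\label{eq:ext}\\
k_\la(0)&=1-\ol{\fii(\la)}\,\fii(0),\notag\\
S^*k_\la&=\ol\la\,k_\la-\ol{\fii(\la)}\,S^*\fii .\notag
\end{align}
Substituting these in the definition of $D$, and recalling that $S^*\fii\in\hil(\fii)$, we get
$$
Dk_\la=\ol{\fii(\la)}\,h,\qquad\text{where }\ h=\fii(0)-\fii^*+\z\,JS^*\fii
$$
does not depend on $\la$. Hence the function $D^*h\in\hil(\fii)$ satisfies
$$
(D^*h)(\la)=\pint{h,Dk_\la}=\|h\|^2\,\fii(\la),\qquad\la\in\D .
$$
Since $\fii\notin\hil(\fii)$, this forces $h=0$. So $D$ vanishes on all the kernels, and the claim follows.

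By Lemma \ref{lem:abel}, $Jf=f^*$ for every $f\in\hil(\fii)$. If $f\in\cA(\fii)$, then $f_r\to f|_\T$ uniformly, so $\int_\T|f|^2d\mu=\|Jf\|^2=\|f\|^2_{H^2}$. Thus $\mu\in\Iso(\fii)$.
\end{proof}

\begin{rem}
The function $\fii^*$ enters the argument only through \eqref{eq:ext}, so the same proof gives more. Let $b$ be \emph{any} element of $L^2(\mu)$ such that the functions $(1-\ol{\fii(\la)}\,b)/(1-\ol\la\z)$, $\la\in\D$, have the same inner products in $L^2(\mu)$ as the kernels $k_\la$ have in $H^2$. Then $\mu\in\Iso(\fii)$, and $b$ is necessarily the extension of $\fii$. This explains why we never had to compare different notions of boundary value.
\end{rem}

\end{document}
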